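# On Separation for the Minimum Chordal Completion Polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergman, Cardonha, Cire, and Raghunathan introduced four families of inequalities for the minimum chordal completion problem. Their separation theorem states that two of the families are NP-complete to separate and that the other two can be separated in polynomial time. We give a short, self-contained proof of all four statements. Both hardness results follow from one reduction, which places the clauses of a 3-SAT formula on a ring of cliques and uses a point with only two coordinate values. The polynomial cases follow from shortest path computations, with slightly better running times than those originally stated.

**Key words:** networks/graphs; integer programming: cutting planes; computational complexity

## 1. Introduction

A graph is *chordal* when it has no induced cycle on four or more vertices. In the *minimum chordal completion problem* (MCCP), one must make a given graph chordal by inserting as few edges as possible. The problem originates in sparse Gaussian elimination and is NP-hard (Yannakakis 1981). Heggernes (2006) surveys the subject.

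Bergman et al. (2016) model the MCCP with one variable per missing edge. They derive four exponentially large families of inequalities, (I1)–(I4), from facets for cycle graphs. Their Theorem 5, which is our subject, gives the complexity of finding a violated member of each family.

The only earlier proof known to us is theirs, in §EC.3 of the arXiv text, to which all our comparisons refer. For (I1), it adapts a construction of Rostami et al. (2015) to reduce quadratic assignment to an auxiliary quadratic cycle problem. The construction has four types of vertices and eight kinds of cost, and further lemmas exclude unwanted cycles. A second auxiliary problem handles (I4). Families (I2) and (I3) are reduced to shortest paths. For (I3), the argument asserts that a shortest path in a line digraph never revisits a vertex of the underlying graph. This can fail (Example 1), and finding shortest simple paths with general costs on consecutive arcs is NP-hard (see Hu and Sotirov 2018).

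**Our Contributions.** We replace both hardness arguments by one direct reduction from 3-SAT. Encoding clauses as layers of literals is classical (Karp 1972; Gabow et al. 1976). We make the layers cliques and close them into a ring, so that the graph has no unwanted chordless cycles. Every chordless cycle then has the same length, and a single number $\varepsilon$ replaces the system of costs.

For (I2) we keep the idea of Bergman et al. and observe that one shortest path computation serves many inequalities. For (I3) we supply the missing treatment of repeated vertices by a halving argument. Searching a digraph of short paths follows Bergman et al., and is also how Nikolopoulos and Palios (2007) detect long chordless cycles. Certifying that two vertices differ by one binary digit is a standard device, related to color-coding (Alon et al. 1995).

The proof of the theorem relies on only two outside facts: the NP-completeness of 3-SAT (Karp 1972) and Dijkstra's algorithm. On a digraph with $N$ nodes, $M$ arcs, and nonnegative lengths, the latter finds shortest simple paths from one node to all others in time $O(N^2)$, or $O((N+M)\log N)$ with a heap (Cormen et al. 2009).

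**Organization of the Paper.** §2 fixes notation, and §3 states the inequalities and the theorem. The hardness results are proved in §4 and the polynomial cases in §5.

## 2. Notation and Terminology

Let $G=(V,E)$ be a connected simple graph with $n$ vertices. We write $uv$ for the pair $\{u,v\}$ and $E^c$ for the set of nonadjacent pairs, or *fill edges*. A point $x\in[0,1]^{E^c}$ is extended to all pairs by setting $x_e=1$ for $e\in E$. For a set $S$ of pairs, $x(S)=\sum_{f\in S}x_f$.

A *list* is a sequence $C=(v_0,\dots,v_{k-1})$ of $k\ge4$ distinct vertices, with indices read modulo $k$. Its *exterior* $\mathrm{ext}(C)$ consists of the pairs $v_iv_{i+1}$. Its *interior* $\mathrm{int}(C)$ consists of the other $k(k-3)/2$ pairs of its vertices. The list is a *cycle* if $\mathrm{ext}(C)\subseteq E$, and a *chordless cycle* if in addition $\mathrm{int}(C)\cap E=\emptyset$. Its *deficit* is
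$$\delta(C)=\sum_{f\in \mathrm{ext}(C)}(1-x_f),$$
which is zero for a cycle.

Input points are rational, and running times count arithmetic operations and comparisons.

## 3. Separation Complexity

For a list $C=(v_0,\dots,v_{k-1})$, the inequalities are

$$x(\mathrm{int}(C))\ \ge\ (k-3)\,(1-\delta(C)), \tag{I1}$$

$$x_{v_{k-1}v_1}+\sum_{i=2}^{k-2}x_{v_0v_i}\ \ge\ 1-\delta(C), \tag{I2}$$

$$\sum_{i=0}^{k-1}x_{v_{i-1}v_{i+1}}\ \ge\ 2\,(1-\delta(C)), \tag{I3}$$

$$x\big(\mathrm{int}(C)\setminus\{v_{k-1}v_1,\ v_0v_j\}\big)\ \ge\ (k-4)\,(1-\delta(C)). \tag{I4}$$

Here $k\ge5$ in (I3) and (I4), and $2\le j\le k-2$. Since lists can be rotated, nothing is lost by taking $v_0$ as the distinguished vertex. The factor $1-\delta(C)$ is the lifting term of Bergman et al., who write it as $\sum_{f\in F(C)}x_f-|F(C)|+1$ with $F(C)=\mathrm{ext}(C)\setminus E$.

In (I2) and (I3), $C$ ranges over all lists, with $x=1$ on $E$, as in the algorithms of Bergman et al. In (I1) and (I4), we require $\mathrm{int}(C)\cap E=\emptyset$. The hardness proof applies unchanged to what they call the simplified versions, in which $C$ must be a chordless cycle. Remark 1 extends it to unrestricted lists.

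The *separation problem* for a family asks whether a given point $x$ violates a member of the family for a given graph $G$. A separation algorithm also returns such a member when one exists.

**Theorem 1** (Bergman et al. 2016, Theorem 5). *For input $G$ and $x\in[0,1]^{E^c}$:*

*a. Separating (I1) is NP-complete.*

*b. Family (I2) has a separation algorithm running in time $O(n^5)$.*

*c. Family (I3) has a separation algorithm running in time $O(n^8)$.*

*d. Separating (I4) is NP-complete.*

We obtain $O(n^4)$ in (b) and $O(n^7\log^4 n)$ in (c).

## 4. The NP-Complete Cases

**Proof of Theorem 1(a) and (d).** Both problems are in NP, with a violated inequality as certificate.

Put $r=3$ for (I1) and $r=4$ for (I4). Every inequality of the family has the form
$$x(S)\ \ge\ (k-r)(1-\delta(C)), \tag{1}$$
where $S$ is $\mathrm{int}(C)$ with at most two pairs removed. The size $N_k=|S|$ equals $k(k-3)/2$ for (I1) and $(k+1)(k-4)/2$ for (I4). In both cases,
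$$N_k\ \ge\ k(k-r)/2. \tag{2}$$

*Construction.* Take a 3-SAT formula with clauses $K_0,\dots,K_{m-1}$, where $m\ge3$, and let $L=3m$. Arrange disjoint *blocks* $B_0,\dots,B_{L-1}$ in a ring. Block $B_i$ has one vertex for each literal of $K_{\lfloor i/3\rfloor}$, so every clause occupies three consecutive blocks. Two vertices are adjacent in $G$ when they lie in the same block or in cyclically consecutive blocks.

Call a fill edge a *conflict* if its ends carry complementary literals. Define
$$\varepsilon=\frac{L-r}{N_L+1},\qquad 
x_f=\begin{cases}2\varepsilon&\text{if $f$ is a conflict,}\\ \varepsilon&\text{if $f$ is any other fill edge.}\end{cases}$$
By (2), $\varepsilon<2/L$, so $x\in[0,1]^{E^c}$. The construction takes polynomial time.

*Only chordless cycles can give violations.* Suppose that $\mathrm{ext}(C)$ contains a fill edge $f$. Then $1-\delta(C)\le x_f\le2\varepsilon$. By (2) and $k\ge4$, we also have $x(S)\ge\varepsilon N_k\ge2\varepsilon(k-r)$. Hence (1) holds.

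*The chordless cycles are the choices of one vertex per block.* Every such choice induces a cycle of length $L$. Conversely, two vertices of one block are adjacent and have the same other neighbors, so they cannot both lie on a chordless cycle of length at least four. Such a cycle therefore visits distinct blocks, each next to the previous one, and it can close only by going around the whole ring.

*A violation exists if and only if the formula is satisfiable.* Let $C$ be a chordless cycle, and let $t$ be the number of conflicts in $S$. Since $k=L$ and $\delta(C)=0$, inequality (1) reads
$$\varepsilon(N_L+t)\ \ge\ \varepsilon(N_L+1).$$
It is violated exactly when $t=0$.

If the formula has a satisfying assignment, choose a true literal in every block. The resulting cycle has $t=0$.

Conversely, suppose that $t=0$, so that $C$ spans at most two conflicts. Split its vertices into three classes according to their block index modulo 3. Some class spans no conflict. The vertices of that class are pairwise nonadjacent, so no two of them carry complementary literals. The class contains a literal from every clause, and making these literals true satisfies the formula. ∎

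**Remark 1.** Although Theorem 1 does not need it, the reduction also works if the condition $\mathrm{int}(C)\cap E=\emptyset$ is dropped. As above, a list giving a violation must be a cycle. If $k>L$, then (1) holds because
$$\frac{N_k}{k-r}\ \ge\ \frac{N_L}{L-r}+\frac12\ \ge\ \frac1\varepsilon .$$
If $C$ misses a block, its vertices induce an interval graph, which is chordal. Splitting $C$ repeatedly along chords then gives $k-3$ noncrossing chords in $E$. The two pairs omitted in (I4) cross, so for either family $S$ contains at least $k-r$ of these chords, and (1) holds. Only the cycles with one vertex per block remain.

## 5. The Polynomial Cases

### 5.1. Inequalities (I2)

**Proof of Theorem 1(b).** Fix $v\in V$. In the complete digraph on $V\setminus\{v\}$, give each arc $(u,w)$ the nonnegative length
$$\ell(u,w)=1-x_{uw}+x_{vw}.$$
A list with $v_0=v$ consists of $v$ followed by a simple path $P$ with at least two arcs, say from $a$ to $b$. The left side of (I2) plus $\delta(C)$ equals $\ell(P)+x_{ab}+2-x_{va}-2x_{vb}$. Thus (I2) is violated exactly when
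$$\ell(P)\ <\ x_{va}+2x_{vb}-x_{ab}-1. \tag{3}$$
The one-arc path from $a$ to $b$ never satisfies (3), since that would give $x_{va}+x_{vb}>2$. It therefore suffices to test (3) on a shortest path from $a$ to $b$, for all distinct $v,a,b$. One run of Dijkstra's algorithm for each pair $(v,a)$ does this in total time $O(n^4)$. ∎

### 5.2. Inequalities (I3)

A *tour* is a cyclic sequence $(v_0,\dots,v_{k-1})$ of vertices, with repetitions allowed, in which any five cyclically consecutive entries are distinct. In particular, $k\ge5$. The *step* from $v_i$ to $v_{i+1}$ costs $2(1-x_{v_iv_{i+1}})$, and the *turn* at position $i$ costs $x_{v_{i-1}v_{i+1}}$. The *weight* of the tour is the sum of these nonnegative costs.

The lists violating (I3) are exactly the tours that have weight less than 2 and no repeated vertex. The next lemma lets us ignore the second condition during the search.

**Lemma 1.** *From a tour of length $k$ and weight less than 2, one can extract a list violating (I3) in time $O(k^2)$.*

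**Proof.** If no vertex repeats, take the tour itself. Otherwise, two occurrences of one vertex cut the tour into two stretches, each beginning and ending at that vertex. Charge each stretch for its steps and for the turns at its inner positions. Nothing is charged twice, so one stretch is charged less than 1.

In that stretch, choose equal entries $v_i=v_j$, $i<j$, as close together as possible. Then $C=(v_i,\dots,v_{j-1})$ has distinct vertices, and it has at least five of them by the definition of a tour. Every step and turn of $C$ was charged to the stretch, except the turn at $v_i$, which costs at most 1. So $C$ has weight less than 2. ∎

**Proof of Theorem 1(c).** By Lemma 1, it suffices to find a tour of minimum weight. Number the vertices in binary, and let $\mathcal H$ consist of the $O(\log n)$ subsets of $V$ obtained by prescribing the value of one digit. For any $u\ne w$, some member of $\mathcal H$ contains $u$ but not $w$.

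Define a digraph $D$ on $V^3\times\mathcal H$. It has an arc
$$(a,b,c,H)\to(b,c,d,H')\qquad\text{of length }\ x_{ac}+2(1-x_{bc})$$
whenever $a,b,c,d$ are distinct, $a\in H'$, and $d\notin H$.

The nodes of a closed walk in $D$ have the form $(v_{i-1},v_i,v_{i+1},H_i)$ for a cyclic sequence $(v_i)$. The arc conditions say precisely that any four consecutive entries are distinct and that
$$v_{i-2}\in H_i,\qquad v_{i+2}\notin H_i\qquad\text{for all } i.$$
Such sets $H_i$ exist if and only if $v_{i-2}\neq v_{i+2}$ for all $i$. Hence the sequences arising from closed walks of $D$ are exactly the tours, and the length of the walk is the weight of the tour.

As lengths are nonnegative, it remains to find a shortest directed cycle in $D$, if there is one. Run Dijkstra's algorithm from every node, and close each arc by a shortest path from its head to its tail. Since $D$ has $O(n^3\log n)$ nodes and $O(n^4\log^2n)$ arcs, this takes time $O(n^7\log^4n)$. The cycle found has $O(n^3\log n)$ nodes, so applying Lemma 1 fits within the same bound. ∎

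**Example 1.** Let $G$ consist of two 7-cycles sharing one vertex $v$. Set $x=1/2$ on the pair of neighbors of $v$ in the first cycle, and $x=0$ on all other fill edges. Let $P$ be the path on the four vertices of the first cycle that are neither $v$ nor adjacent to $v$.

The figure-eight tour around both cycles traverses $P$ and has weight 0. Every list traversing $P$ has positive weight, because it either steps along a fill edge or is the first cycle. Thus every lightest closed walk through $P$ repeats a vertex. Applied to the figure eight, Lemma 1 returns one of the two 7-cycles, and both violate (I3).

## 6. Conclusion

The hardness of separating (I1) and (I4) has a single source: choosing a chordless cycle in a ring of cliques amounts to choosing one literal per clause. Both problems remain NP-complete on these graphs, even when all coordinates of the point lie in $\{\varepsilon,2\varepsilon\}$. Families (I2) and (I3) reduce to shortest paths. For (I3), repeated vertices are harmless because the threshold 2 is twice the largest possible cost of a turn.
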